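\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pot}{L^1(\Omega,C(M))}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\htop}{h_{\mathrm{top}}}
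\newcommand{\heading}[1]{\medskip\noindent\textit{#1}\par\nopagebreak\smallskip}

\begin{document}

\title[Unique equilibrium states for random maps]{A Sharp Threshold for Unique Equilibrium States of Random Non-uniformly Expanding Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random $C^1$ local diffeomorphism of a compact connected manifold, driven by any ergodic noise. Let $h_*$ be the supremum of the entropies of its ergodic measures with a non-positive Lyapunov exponent. We prove that every H\"older potential with mean oscillation less than $\htop-h_*$ has exactly one equilibrium state, which is weak Gibbs and exponentially mixing. We assume neither transitivity nor weak contraction, and the threshold is sharp. For random maps with an arbitrary critical set, we prove that homoclinically related expanding equilibrium states coincide. This gives existence and uniqueness for random Viana maps.
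\end{abstract}

\maketitle

\section{Introduction}

In statistical mechanics one expects a single equilibrium at high temperature, where entropy outweighs energy. For a transitive uniformly expanding map, the theory of Sinai, Ruelle and Bowen gives more: every H\"older potential has one equilibrium state. Kifer \cite{K1} extended this to random expanding maps. When the expansion is not uniform, phase transitions occur, and one wants to know how high the temperature must be.

Arbieto, Matheus and Oliveira \cite{AMO} constructed equilibrium states for potentials of low variation and an open class of random $C^2$ local diffeomorphisms. Their maps expand volume, contract only slightly, and are assumed to have a physical measure. They asked whether these states are unique, whether they are weak Gibbs, and whether the theory extends to maps with critical points, such as the Viana maps \cite{Vi}.

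The first two questions have been answered under further hypotheses. Bilbao and Oliveira \cite{BO} treated measures of maximal entropy of exact systems, following Oliveira and Viana \cite{OV}. Stadlbauer, Suzuki and Varandas \cite{SSV} and Bilbao and Ramos \cite{BR} obtained uniqueness, Gibbs estimates and exponential mixing. Both papers impose an inequality between the numbers of expanding and contracting branches and their rates, and both require the derivative or the H\"older constant of the potential to be small. For a single map, Varandas and Viana \cite{VV} restrict only the oscillation of the potential, but assume exactness for uniqueness. Castro and Varandas \cite{CV} restrict its H\"older constant as well.

For a single map with a non-degenerate critical set, Pinheiro and Varandas \cite{PV} proved that strong transitivity allows at most one expanding equilibrium state, and applied this to Viana maps. See also Li \cite{Li1,Li2} and Delplanque and Li \cite{DL}. In the random case, Bilbao, Oliveira and Santana \cite{BOS} give an existence theorem for zooming systems, with Viana maps among the examples. Their uniqueness statement assumes that all zooming orbits are dense and that there is a zooming fixed point.

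We show that for local diffeomorphisms one entropy inequality is enough. Informally, the main result is the following.

\begin{quote}
\it If the measures that nearly attain the pressure of a H\"older potential have entropy above that of all non-expanding ergodic measures, then there is exactly one equilibrium state. It is weak Gibbs and exponentially mixing.
\end{quote}

This is Theorem A in Section 3. The hypothesis gives the optimal constant in the low variation condition of \cite{AMO}. To our knowledge the theorem is new even for a single map, because it assumes no transitivity. Theorems B and C deal with critical points and with random Viana maps.

The proof of Theorem A rests on Proposition \ref{p.key}: outside a set of exponentially small weight, inverse branches contract paths of unit length. It is through this estimate that connectedness replaces transitivity. Discarding bad inverse branches is a familiar method in complex dynamics \cite{BD}. Comparing the entropy with that of the non-expanding part is the principle behind Buzzi's entropy-expanding maps \cite{Bu}. Once the estimate is known, we use cones as in \cite{CV,SSV,BR}.

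The uniqueness in Theorem B is a random counterpart of results in \cite{BCS,PV}, but its proof uses no coding or inducing. We run two equilibrium states over the same noise and exchange their orbits at rare times. Gaining entropy by gluing orbits goes back to Bowen \cite{Bow}, and exchanging two copies of a system is a standard device in statistical mechanics.

Two questions remain open here. We obtain no mixing rate in the presence of critical points. For Viana maps, our range of oscillations falls short of the deterministic range of \cite{PV} by an amount that tends to zero with the perturbation.

\section{Definitions}

\heading{Random Transformations and Invariant Measures}

Let $M$ be a compact connected Riemannian manifold of dimension $l$, scaled to have diameter at most $1$. Let $T$ be an invertible ergodic transformation of a Lebesgue space $(\Om,\SA,\BP)$. No topology on $\Om$ is used. A \emph{random map} is a measurable family $f=(f_\om)$ of $C^1$ self-maps of $M$ with $\log^+\|Df_\om\|\in L^1(\BP)$, where norms without an argument are maxima over $M$. Put
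$$
f^n_\om=f_{T^{n-1}\om}\circ\dots\circ f_\om,\qquad F(\om,x)=(T\om,f_\om x),\qquad S_n\psi=\sum_{j<n}\psi\circ F^j .
$$
We always assume one of the following conditions.
\begin{enumerate}
\item[(D)] $M$ has no boundary, each $f_\om$ is a local diffeomorphism, and $\log^+\|Df_\om^{-1}\|\in L^1(\BP)$.
\item[(S)] $\log^+\|f_\om\|_{C^{1+\alpha}}\in L^1(\BP)$ for some $\alpha>0$. The critical sets are arbitrary. If $M$ has a boundary, all $f_\om$ take values in a fixed compact subset of the interior.
\end{enumerate}

Let $\SB$ be the $\sigma$-algebra of $\Om\times M$. Let $\SM$ be the set of $F$-invariant probabilities $\nu$ with marginal $\BP$, and write $\nu_\om$ for their sample measures. An ergodic $\nu\in\SM$ is \emph{expanding} if all its Lyapunov exponents are positive. With $a_n(\om,x)=\log\|Df_\om^n(x)^{-1}\|$, the smallest exponent is $-\inf_n\frac1n\int a_n\,d\nu$. We write $\hat\nu$ for the natural extension of $\nu$. It lives on the full orbits $\hat z=(\om,(x_j)_{j\in\Z})$, where $x_{j+1}=f_{T^j\om}x_j$, and $\hat F$ denotes the shift. Along an orbit we abbreviate $\psi(T^j\om,x_j)$ to $\psi(x_j)$.

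\heading{Entropy and Equilibrium States}

A \emph{potential} is an element of $\pot$, that is, a measurable family of continuous functions with $\|\phi\|_1=\int\|\phi_\om\|_\infty\,d\BP<\infty$. It is \emph{H\"older} if $\log^+|\phi_\om|_\alpha\in L^1(\BP)$ for some $\alpha\in(0,1]$, where $|\cdot|_\alpha$ is the H\"older seminorm. Let $h_\nu$ be the fibre entropy of $\nu$ and set
$$
\Psi(\nu)=h_\nu+\int\phi\,d\nu,\qquad \pi(\phi)=\sup_{\SM}\Psi,\qquad \htop=\pi(0)<\infty .
$$
An \emph{equilibrium state} is a measure in $\SM$ with $\Psi(\nu)=\pi(\phi)$. Let $Z_n(\om,\phi,\eps)$ be the supremum of $\sum_{x\in E}e^{S_n\phi(\om,x)}$ over $(\om,n,\eps)$-separated sets $E$. We use the following standard facts; see \cite{Bog,K2,KL}.

\begin{enumerate}
\item[(E1)] $\pi(\phi)=\lim_{\eps\to0}\limsup_n\frac1n\log Z_n(\om,\phi,\eps)$ almost surely, and the expression under $\lim_{\eps\to0}$ increases as $\eps$ decreases. The value $\Psi(\nu)$ is the average of $\Psi$ over the ergodic components of $\nu$.
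\item[(E2)] $\SM$ is compact and metrizable in the weakest topology that makes $\nu\mapsto\int\psi\,d\nu$ continuous for all $\psi\in\pot$. If $\SP$ is a finite partition of $M$ and $\mu(\Om\times\partial\SP)=0$, then $\nu\mapsto h_\nu(\SP)$ is upper semicontinuous at $\mu$.
\item[(E3)] If $\xi$ is a countable partition of $\Om\times M$ of finite entropy, then $h_\nu(\xi)=H_\nu(\xi\mid\SA\vee\bigvee_{j\ge1}F^{-j}\xi)\le h_\nu$. Equality holds if $\SA\vee\bigvee_{j\ge0}F^{-j}\xi=\SB$ mod $0$. Moreover $-\frac1n\log\nu_\om(\xi^n_\om(x))$ converges almost everywhere to the entropy of $\xi$ for the ergodic component of $(\om,x)$. Here $\xi^n_\om(x)$ is the fibre of the atom of $\bigvee_{j<n}F^{-j}\xi$ through $(\om,x)$.
\item[(E4)] (Ma\~n\'e \cite{Ma}.) If $0<\rho\le1$ and $\log\rho\in L^1(\nu)$, there is such a partition with $\operatorname{diam}\xi_\om(x)<\rho(\om,x)$ almost everywhere.
\item[(E5)] (Ruelle's inequality \cite{BB}.) The entropy of an ergodic measure is at most the sum of its positive exponents.
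\end{enumerate}

Under (D), the transfer operator is $\SL_\om\psi(x)=\sum_{f_\om x'=x}e^{\phi_\om(x')}\psi(x')$. Its $n$-fold composition starting at $\om$ is $\SL^n_\om$. We write $\SL_{\phi,\om}$ when the potential must be displayed. Fix $r_0\in(0,1)$ below the injectivity radius of $M$, and put $r(\om)=r_0/(1+\|Df_\om\|)$. The dynamical balls are
$$
B_n(\om,x,\eps)=\{y:\ d(f^j_\om x,f^j_\om y)<\eps\, r(T^j\om)\text{ for }0\le j<n\}.
$$
When the derivatives are uniformly bounded, they lie between two Bowen balls of radii comparable to $\eps$.

\heading{Unstable Sets}

The \emph{unstable set} $W(\hat z)$ consists of the points $y$ such that, for every $\delta>0$ and all large $N$, the point $y$ is interior to $f^N_{T^{-N}\om}(B(x_{-N},\delta))$. Let $\hat\mu\times_\Om\hat\nu=\int\hat\mu_\om\times\hat\nu_\om\,d\BP$.

\begin{defi}
Two ergodic expanding measures $\mu,\nu$ are \emph{homoclinically related} if the triples $(\om,(x_j),(y_j))$ with $y_0\in W(\om,(x_j))$ and $x_0\in W(\om,(y_j))$ have positive measure for $\hat\mu\times_\Om\hat\nu$.
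\end{defi}

We call $f$ \emph{exact} if, for almost every $\om$ and every non-empty open set $U$, we have $f^n_\om(U)=M$ for all large $n$.

\section{Statement of the results}

\begin{defi}
With the convention $\sup\emptyset=-\infty$, put
\begin{align*}
h_*&=\sup\{h_\nu:\ \nu\in\SM\text{ is ergodic and not expanding}\},\\
\underline h(\phi)&=\lim_{\delta\to0}\ \inf\{h_\nu:\ \nu\in\SM,\ \Psi(\nu)>\pi(\phi)-\delta\}.
\end{align*}
\end{defi}

Since $h_\nu\ge\Psi(\nu)-\int\max\phi_\om\,d\BP$, we have
\begin{equation}\label{e.low}
\underline h(\phi)\ \ge\ \max\Big\{\pi(\phi)-\|\phi\|_1,\ \ \htop-\int\osc\phi_\om\,d\BP\Big\}.
\end{equation}
So $\underline h(\phi)>h_*$ whenever $\int\osc\phi_\om\,d\BP<\htop-h_*$. The same is true whenever $\phi$ has $\rho_0$-low variation in the sense of \cite{AMO}, meaning $\|\phi\|_1<\pi(\phi)-\rho_0\htop$, with $\rho_0\htop\ge h_*$.

\begin{thmA}
Assume \textup{(D)}, and let $\phi$ be a potential with $\underline h(\phi)>h_*$. Then $\phi$ has equilibrium states, and the Lyapunov exponents of the ergodic ones are bounded below by a positive constant. If $\phi$ is H\"older, there is exactly one equilibrium state $\mu$, and it has the following properties for some $\beta>0$.
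\begin{enumerate}
\item[(1)] $\mu_\om=v_\om m_\om$, where $m_\om$ is a probability, $v_\om\in C^\beta(M)$ is strictly positive, and
$$
\SL_\om^*m_{T\om}=e^{\lambda_\om}m_\om,\qquad \SL_\om v_\om=e^{\lambda_\om}v_{T\om},\qquad \int\lambda\,d\BP=\pi(\phi).
$$
\item[(2)] There are $\vartheta<1$ and $K(\om)<\infty$ such that, for $\psi\in C^\beta(M)$ and $\varphi\in L^1(\mu_{T^n\om})$,
$$
\Big|\int(\varphi\circ f^n_\om)\psi\,d\mu_\om-\int\varphi\,d\mu_{T^n\om}\int\psi\,d\mu_\om\Big|\le K(\om)\vartheta^n\|\varphi\|_{L^1}\|\psi\|_{C^\beta}.
$$
\item[(3)] Let $\delta>0$ and let $\eps>0$ be small enough. For $\mu$-almost every $(\om,x)$ there is $K$ such that
$$
K^{-1}\le\frac{\mu_\om(B_n(\om,x,\eps))}{\exp S_n(\phi-\lambda)(\om,x)}\le K
$$
for a set of times $n$ of lower density at least $1-\delta$.
\end{enumerate}
\end{thmA}

The next theorem allows critical points.

\begin{thmB}
Assume \textup{(D)} or \textup{(S)}.
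\begin{enumerate}
\item[(1)] Suppose that every point has at most $D_\om\ge1$ non-critical preimages under $f_\om$, with $\log D_\om\in L^1(\BP)$. If $\pi(\phi)$ is the supremum of $\Psi$ over the ergodic expanding measures, then $\phi$ has an equilibrium state.
\item[(2)] If $\phi$ is H\"older, two homoclinically related expanding ergodic equilibrium states are equal. In particular, if $f$ is exact, at most one ergodic equilibrium state is expanding.
\end{enumerate}
\end{thmB}

The bound on preimages is automatic under (D), since $\deg f_\om\le\|Df_\om\|^l$. Under (S) it cannot be dropped, because some $C^r$ interval maps of positive entropy have no measure of maximal entropy \cite{Ru}. If $f$ is exact and satisfies this bound, Theorem B gives exactly one equilibrium state for every H\"older potential such that $\Psi$ stays bounded away from $\pi(\phi)$ on the non-expanding ergodic measures.

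Now let $Q(x)=a-x^2$, with $1<a<2$, be topologically exact on its core $[a-a^2,a]$. Let $I=[-b,b]$, where $a<b<\frac12(1+\sqrt{1+4a})$, so that $Q(I)\subset\operatorname{int}I$. For an integer $k\ge4$, define $f_0(s,x)=(ks,Q(x))$ on $M=S^1\times I$. The Viana maps $(s,x)\mapsto(ks,Q(x)+\gamma\sin2\pi s)$ converge to $f_0$ in $C^2$ as $\gamma\to0$.

\begin{thmC}
For every $\kappa>0$ there is a $C^2$ neighbourhood $\SV$ of $f_0$ with the following property. For every random map with values in $\SV$, each H\"older potential with $\underline h(\phi)>\log k+\kappa$ has exactly one equilibrium state, and this state is expanding. This applies to all H\"older potentials with $\int\osc\phi_\om\,d\BP<\htop(Q)-2\kappa$.
\end{thmC}

\section{Examples}

The following bounds, proved in the Appendix, make the hypothesis of Theorem A easy to check.

\begin{prop}\label{p.bounds}
Under \textup{(D)} we have $\htop\ge\int\log\deg f_\om\,d\BP$ and
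$$
h_*\le\max_{0\le j<l}\int\log\|\textstyle\bigwedge^jDf_\om\|\,d\BP .
$$
Moreover, for every $s\ge0$,
\begin{equation}\label{e.bound}
h_*\le\int\log\max_y\sum_{f_\om x=y}\|Df_\om(x)^{-1}\|^s\,d\BP+l\int\log^+\|Df_\om^{-1}\|\,d\BP .
\end{equation}
\end{prop}

\heading{Maps with Few Contracting Branches}

Conditions (H1) and (H2) of \cite{AMO} say the following. The manifold is covered by $p+q$ domains of injectivity of $f_\om$. On $p$ of them $\|Df_\om(x)^{-1}\|\le(1+\delta_1)^{-1}$. Everywhere $\|Df_\om(x)^{-1}\|\le1+\delta_0$ and $|\det Df_\om(x)|\ge\sigma_1>q$. It follows that $\deg f_\om\ge\sigma_1$, and \eqref{e.bound} gives
$$
h_*\le\log\big(q(1+\delta_0)^s+p(1+\delta_1)^{-s}\big)+l\log(1+\delta_0).
$$
Given $\kappa>0$, take $s$ large and then $\delta_0$ small, so that $h_*\le\log q+\kappa$. Theorem A then applies whenever
$$
\int\osc\phi_\om\,d\BP<\int\log\deg f_\om\,d\BP-\log q-\kappa .
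$$
The remaining hypotheses (H3), (C1), (C2) of \cite{AMO} are not needed, apart from the integrability of $\log^+\|Df_\om\|$. The constant $\rho_0$ of that paper is chosen so that ergodic measures of entropy above $\rho_0\htop$ are expanding. Thus $\rho_0\htop\ge h_*$, and all the potentials considered there are covered.

Taking $s=1$ shows that condition (H6) of \cite{SSV}, with $L_\om\ge1$, also implies $h_*<\htop$. The bound by exterior powers covers conditions of the type used in \cite{OV,BO}.

\heading{Sharpness of the Threshold}

Let $g$ be a smooth local diffeomorphism of the circle, of degree two, with a hyperbolic attracting fixed point $x_*$. Let $U$ be the immediate basin of $x_*$. Consider the single map $f(s,x)=(ks,g(x))$ of the torus, with $k\ge2$. Then $\htop=\log2k$. By (E5) we have $h_*\le\log k$, and $\mathrm{Leb}\times\delta_{x_*}$ shows that $h_*=\log k$.

Let $\phi(s,x)=\phi(x)$ be smooth and supported in $U$, with $0\le\phi\le\log2=\phi(x_*)$. An ergodic measure either projects to $\delta_{x_*}$ or gives no mass to $S^1\times U$. Hence $\pi(\phi)=\log2k$. Both a measure of maximal entropy and the non-expanding measure $\mathrm{Leb}\times\delta_{x_*}$ are equilibrium states. In this example
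$$
\osc\phi=\htop-h_*,\qquad \|\phi\|_1=\pi(\phi)-h_*,\qquad \underline h(\phi)=h_* .
$$
So uniqueness and expansion both fail at equality in each of our conditions. For $0\le t<1$, Theorem A applies to $t\phi$, although $f$ is not transitive.

\section{Proof of Theorem A}

Up to and including Proposition \ref{p.exist} we allow either (D) or (S), except where stated.

\heading{Expanding Measures}

We fix a measurable function $r(\om,x)\in[0,1]$ such that $f_\om$ is injective on $B(x,r(\om,x))$. Under (D) we take $r(\om)$ from Section 2. This works because $f_\om$ is a covering and maps that ball into a simply connected one. Under (S), the inverse function theorem provides such an $r$, vanishing exactly at critical points, with
$$
\log(1/r)\le C\big(1+\log^+\|f_\om\|_{C^{1+\alpha}}+a_1^+\big).
$$
Now $a_1^+\le l\log^+\|Df_\om\|-\log|\det Df|$, and $\int\log|\det Df|\,d\nu>0$ for expanding $\nu$. So in both cases there is $C_f<\infty$ such that
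\begin{equation}\label{e.r}
\int\log(1/r)\,d\nu\le C_f\quad\text{for every ergodic expanding }\nu .
\end{equation}

Let $p_\nu(z)$ be the conditional probability of the point $z$ given $F(z)$. Then $p_\nu^n=\prod_{j<n}p_\nu\circ F^j$ is its conditional probability given $F^n(z)$. The next lemma collects Rokhlin's formula and the local unstable manifolds in the form we need.

\begin{lemma}\label{l.pesin}
Let $\nu$ be ergodic and expanding.
\begin{enumerate}
\item[(a)] $h_\nu=H_\nu(\SB\mid F^{-1}\SB)=-\int\log p_\nu\,d\nu$.
\item[(b)] Let $\phi$ be H\"older. There are $c>0$ and a measurable $\varrho>0$ such that, for $\hat\nu$-almost every $\hat z$, each $u\in B(x_0,\varrho(\hat z))$ has a backward orbit $(u_{-j})_{j\ge0}$, given by continuous inverse branches, with
$$
d(u_{-j},x_{-j})\le e^{-cj}\,\frac{r(x_{-j})}4\,\frac{d(u,x_0)}{\varrho(\hat z)},\qquad \sum_{j\ge0}|\phi(u_{-j})-\phi(x_{-j})|\le1 .
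$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N$ with $\int a_N\,d\nu<-1$. There are functions $a$ and $\rho\in(0,1]$, with $a,\log\rho\in L^1(\nu)$ and $\int a\,d\nu<0$, that have the following property. For almost every $z=(\om,x)$, the inverse branch of $f^N_\om$ through $x$ is defined and $e^{a(z)}$-Lipschitz on $B(f^N_\om x,\rho(z))$. Under (S), take $a=a_N+1$ and use the inverse function theorem. Under (D), take a small constant $\rho$, let $e^a$ be the supremum of the derivative of the branch, and use dominated convergence as $\rho\to0$.

(a) Put $\rho'=\min\{r,\rho/(1+\|Df^N_\om\|)\}$. The ball $B(x,\rho'(z))$ is connected, so it lies in the image of that branch. Its points $y$ therefore satisfy $d(x,y)\le e^{a(z)}d(f^N_\om x,f^N_\om y)$. Let $\xi$ be the partition given by (E4) for $\rho'$.

For typical $z$ there is $i<N$ such that the sums $\sum_{j<n}a(F^{i+jN}z)$ are unbounded below. If $(\om,y)$ has the same $\xi$-itinerary as $z$, then $f^i_\om y=f^i_\om x$. Since $\rho'\le r$, this gives $y=x$. So $\xi$ generates, $\xi\vee F^{-1}\SB=\SB$, and (E3) gives (a).

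(b) On a set of positive measure, the averages of $a$ along the $\hat F^{-N}$-orbit have a negative limit. Integrable functions are $o(j)$ along typical orbits. Applying this to $\log\rho$ and $\log^+\|Df_\om\|$, we can compose the branches on a small ball. We obtain $d(u_{-j},x_{-j})\le R(\hat z)e^{-2cj}d(u,x_0)$ for all $j$, on a set of positive measure and with a fixed $c>0$. This property is invariant, because $f_\om$ is a local diffeomorphism at almost every point. Hence it holds almost everywhere. Finally, $\log r$ and $\log^+|\phi_\om|_\alpha$ are also $o(j)$, so a small enough $\varrho$ works.
\end{proof}

\heading{Entropy Lemmas}

Distinct preimages $x,x'$ of a point satisfy $d(x,x')\ge\max\{r(x),r(x')\}$. The balls $B(x,r(x)/2)$ are therefore disjoint, and $\sum r(x)^l\le C_M$, where $C_M\ge1$ depends only on $M$. For $\eps\le1/(4C_M)$ put
$$
\zeta_\eps=(l+1)\log(1/r)\cdot1_{\{r\le4\eps\}} .
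$$
If $\log r\in L^1(\nu)$, then $\int\zeta_\eps\,d\nu\to0$ as $\eps\to0$.

\begin{lemma}\label{l.count}
Fix $\om$, points $x_n,c_0,\dots,c_{n-1}\in M$, a set $J\subset[0,n)$ of times, and numbers $A\ge1$, $t\ge0$. Consider the orbits $x_0,\dots,x_n$ ending at $x_n$ such that
\begin{itemize}
\item $d(x_j,c_j)\le\eps+r(x_j)/4$ for $j\notin J$;
\item $r(x_j)\ge1/A$ for $j\in J$;
\item $\sum_{j<n}\zeta_\eps(x_j)\le t$.
\end{itemize}
There are at most $e^t(C_MA^l)^{\#J}$ of them.
\end{lemma}

\begin{proof}
Given $x_{j+1}$, sum $e^{-\zeta_\eps(x_j)}$ over the admissible $x_j$. For $j\in J$ the sum is at most $C_MA^l$. Let $j\notin J$. If there are two admissible points and $R$ is the larger of their radii, then $R\le2\eps+R/2$. So either there is only one admissible point, or all have $r\le4\eps$ and the sum is at most $\sum r^{l+1}\le4\eps C_M$. In both cases the sum is at most $1$. Now multiply these bounds.
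\end{proof}

We call $w(x)=e^{S_n\phi(\om,x)}$ the \emph{weight} of $x$. Given a finite subset of $M$, choose a point of largest weight as a \emph{centre}. Remove all points whose orbits stay within $\eps$ of its orbit for $0\le j<n$, assign them to this centre, and repeat. The centres are $(\om,n,\eps)$-separated, so their total weight is at most $Z_n(\om,\phi,\eps)$. No point weighs more than its centre.

\begin{lemma}\label{l.growth}
Under \textup{(D)}, $\frac1n\log\sup\SL^n_\om1$ converges almost surely to a constant. This constant is at most $\pi(\phi)$, and at least $\Psi(\nu)$ for every ergodic expanding $\nu$.
\end{lemma}

\begin{proof}
The limit exists by Kingman's theorem. Choose centres among the preimages of a point. Lemma \ref{l.count} gives $\sup\SL^n_\om1\le e^{S_n\zeta_\eps}Z_n(\om,\phi,\eps)$, and (E1) gives the upper bound. The conditional expectation of $w/p^n_\nu$ given $F^n(\om,x)$ is at most $\sup\SL^n_\om1$. Jensen's inequality and Lemma \ref{l.pesin}(a) then give $\int\log\sup\SL^n_\om1\,d\BP\ge n\Psi(\nu)$.
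\end{proof}

The next statement is a random version of the semicontinuity that underlies the existence results of \cite{PV}.

\begin{prop}\label{p.exist}
Assume the bound on preimages in Theorem \textup{B(1)}. If ergodic expanding measures $\nu_i$ converge to $\mu$, then $\limsup h_{\nu_i}\le h_\mu$.
\end{prop}

\begin{proof}
Take a finite partition $\SP$ of diameter at most $\eps$ with $\mu(\Om\times\partial\SP)=0$. An atom of $\SP\vee F^{-1}\SB$ that meets $\{r>\eps\}$ is a single point. Every other atom has at most $D_\om$ non-critical points. By Lemma \ref{l.pesin}(a) and (E3),
$$
h_{\nu_i}=H_{\nu_i}(\SP\mid F^{-1}\SB)+H_{\nu_i}(\SB\mid\SP\vee F^{-1}\SB)\le h_{\nu_i}(\SP)+\int_{\{r\le\eps\}}\log D_\om\,d\nu_i .
$$
By \eqref{e.r}, $\nu_i(r\le\eps)\le C_f/\log(1/\eps)$. All the $\nu_i$ have marginal $\BP$, so the last integral tends to $0$ with $\eps$, uniformly in $i$. The claim follows from (E2).
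\end{proof}

For the rest of this section we assume (D) and $\underline h(\phi)>h_*$. Subtracting a constant from $\phi$, we also assume $\pi(\phi)=0$.

Ergodic measures with $\Psi$ close to $0$ have entropy above $h_*$, so they are expanding. By compactness and Proposition \ref{p.exist}, there is an equilibrium state. Almost every ergodic component of an equilibrium state is again one, and hence is expanding.

Suppose that the smallest exponents of a sequence of ergodic equilibrium states tend to $0$. A limit point $\mu$ is an equilibrium state with $\int a_n\,d\mu\ge0$ for all $n$. This is impossible, since its components are expanding. The first assertion of Theorem A is proved. Note also that the limit in Lemma \ref{l.growth} equals $0$.

\heading{Contraction of Inverse Branches}

Let $\tilde M_x$ be the universal cover of $M$, viewed as the space of homotopy classes of paths starting at $x$. Write $\bar u\in M$ for the endpoint of $u\in\tilde M_x$. If $f^n_\om x'=x$, lifting paths gives a diffeomorphism $g_{x'}:\tilde M_x\to\tilde M_{x'}$, the inverse of the map induced by $f^n_\om$. For each $u$, the assignment $x'\mapsto\overline{g_{x'}u}$ is a bijection from the preimages of $x$ to the preimages of $\bar u$. Let $\Lambda_n(x')$ be the maximum of $\|Dg_{x'}\|$ on the closed unit ball around the trivial path.

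We record one consequence of the definition of $r(\om)$. Let $\eps<r_0/4$ and $y\in B_n(\om,y',\eps)$. Choose lifts of $y$ and $y'$ at distance $d(y,y')$. Then
\begin{equation}\label{e.lift}
\text{their images under the first $n$ induced maps stay $\eps$-close.}
\end{equation}
Indeed, at each step the distance in the cover is less than $\eps$. It therefore equals the distance in $M$, which is less than $\eps r$, and the next map expands it by at most $\|Df\|$.

\begin{lemma}\label{l.birk}
Let $\psi_1,\dots,\psi_s\in\pot$. Let $O\subset\R^s$ be an open set containing $(\int\psi_i\,d\nu)_i$ for all $\nu\in\SM$. Almost surely, for all large $n$ and all $y$, the vector $(\frac1nS_n\psi_i(T^{-n}\om,y))_i$ lies in $O$.
\end{lemma}

\begin{proof}
For one function $\psi$, Kingman's theorem shows that $\frac1n\max_yS_n\psi(T^{-n}\om,y)$ tends to a constant $\gamma$, which is also the limit of $\frac1n\max_yS_n\psi(\om,y)$. By (E1), $t\gamma\le\pi(t\psi)\le\htop+t\max_\nu\int\psi\,d\nu$ for all $t>0$. So $\gamma\le\max_\nu\int\psi\,d\nu$. Apply this to all rational linear combinations of the $\psi_i$. The vectors of averages are then bounded, and they accumulate only on the compact convex set of vectors of integrals.
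\end{proof}

\begin{prop}\label{p.key}
There are $c\in(0,1]$ and $\kappa>0$ such that, almost surely, the following holds for all large $n$ and all $x\in M$. The preimages $x'$ of $x$ under $f^n_{T^{-n}\om}$ with $\Lambda_n(x')>e^{-cn}$ have total weight at most $e^{-\kappa n}$.
\end{prop}

\begin{proof}
The weight is evaluated at $x'$, whereas contraction fails at another point $y=\overline{g_{x'}u}$, which may be far from $x'$. We cut the orbit of $y$ into blocks. On contracting blocks, the orbit of $x'$ determines that of $y$. On the other blocks, $y$ has few possible orbits, and these determine the orbit of $x'$.

\smallskip
\emph{Step 1: constants.} Fix $h$ with $h_*<h<\underline h(\phi)$. For $t>1$ choose $\nu_t$ such that
$$
\pi(t\phi)-(t-1)^2\le h_{\nu_t}+t\int\phi\,d\nu_t=t\Psi(\nu_t)-(t-1)h_{\nu_t}\le-(t-1)h_{\nu_t}.
$$
As $t\to1$ we have $\Psi(\nu_t)\to0$, so $\liminf h_{\nu_t}>h$. We may therefore fix $t>1$ with
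$$
\kappa_0:=-\big((t-1)h+\pi(t\phi)\big)/t>0 .
$$

Let $\SN$ be the compact set of $\nu\in\SM$ such that $\int a_n\,d\nu\ge0$ for all $n$. Fix $\nu\in\SN$. Let $X^0$ be the set of points whose ergodic component is not expanding. Then $\theta=\nu(X^0)>0$. Let $\eta\in(0,\theta)$ be small, as specified in Step 3. We choose $N\ge1/\eta$, then $\eps<r_0/4$, then $L\ge N/\eta$, and define two sets with open fibres.

The set $G$ consists of the points $(\om,y)$ such that $\sup\SL^N_\om1\le e^{\eta N}$ and the inverse branch of $f^N_\om$ through $y$ has derivative of norm less than $1/2$ on the closed ball of radius $2\eps$ around $f^N_\om y$. For large $N$ and then small $\eps$, it contains the complement of $X^0$ up to measure less than $\eta/2$.

The fibre $C_\om$ of the set $C$ is a union of at most $e^{Lh}$ balls $B_L(\om,y_i,\eps)$. It is empty unless $\sup\SL^L_{t\phi,\om}1\le e^{L(\pi(t\phi)+\eta)}$. To choose the balls, take $\xi$ from (E4) for the radius $\eps r(\om)$, and cover each atom of $\xi^L_\om$ of $\nu_\om$-measure at least $e^{-Lh}$ by one ball, selected measurably. The components in $X^0$ have entropy at most $h_*<h$. By (E3) and Lemma \ref{l.growth}, $\nu(X^0\setminus C)<\eta/2$ for large $L$.

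There are thus non-negative $\chi,\chi'\in\pot$ with $\chi\le1_C$ and $\chi'\le1_{C\cup G}$ such that
\begin{equation}\label{e.nbhd}
\int\chi\,d\nu>\theta/2,\qquad\int\chi'\,d\nu>1-\eta .
\end{equation}
We say that $y$ \emph{has type $\nu$} if the averages of $\chi$ and $\chi'$ over the first $n$ iterates of $(T^{-n}\om,y)$ satisfy these two inequalities.

\smallskip
\emph{Step 2: patterns.} Let $y$ have type $\nu$. Reading $[0,n)$ from left to right, start a \emph{$C$-block} of length $L$ at each visit to $C$ not yet covered, provided the block fits. In each remaining gap do the same with $G$, using \emph{$G$-blocks} of length $N$. The times left over are \emph{single steps}. We call this decomposition the \emph{pattern} of $y$.

For large $n$, the $C$-blocks have total length $n_C\ge\theta n/3$. The number of single steps is at most $\eta n+L+N(n/L+1)\le3\eta n$. So there are at most $4\eta n$ pieces in all.

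A ball of radius $\eps$ in the cover can be covered by $C'_M\max\{1,\|Df_\om^{-1}\|\}^l$ balls of radius $\eps/\max\{1,\|Df_\om^{-1}\|\}$, with $C_M'\ge1$ independent of $\eps$. Let $b(\om)$ be $\log^+$ of the product of this number with $\sup\SL_\om1$. This function is integrable. There is $\eta_1$, depending only on $\eta$ and tending to $0$ with it, such that almost surely, for large $n$:
\begin{itemize}
\item the number of patterns is at most $e^{\eta_1n}$;
\item the sum of $b$ over the single steps of any pattern is at most $\eta_1n$.
\end{itemize}
The first bound is binomial. The second is Birkhoff's theorem for $b\,1_{\{b>\eta^{-1/2}\}}$.

\smallskip
\emph{Step 3: counting.} Fix $x$ and a pattern. Let $E$ be the set of $x'$ such that $\overline{g_{x'}u}$ has this pattern for some $u$ in the closed unit ball of $\tilde M_x$. Write $w=w_Cw_R$, where $w_C$ is the part of the weight that comes from the $C$-blocks.

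We go backwards from time $n$. At each endpoint $j$ of a piece we keep a list of pairs $(x_j,B)$, where $x_j$ is a preimage of $x$ and $B\subset\tilde M_{x_j}$ is a closed ball of radius $\eps$. The list must account for every pair $(x',u)$ as above, in the sense that some listed $(x_j,B)$ has $x_j$ on the orbit of $x'$ and the lift of $u$ in $B$. At time $n$, a number $C(\eps)$ of pairs suffices. We estimate how the total $w_R$-weight of the list changes across each piece.

Across a single step, the definition of $b$ shows that it grows by a factor at most $e^b$.

Across a $G$-block, consider a branch that takes some point of $B$ to a point of $G$. It contracts the whole of $B$ into one ball of radius $\eps$. So we need at most one new pair for each preimage of $x_j$, and the factor is at most $e^{\eta N}$.

Across a $C$-block over $\om'$, suppose that a branch $g_{x''}$ takes $u\in B$ to a point lying over $B_L(\om',y_i,\eps)$. By \eqref{e.lift}, there is $u'$ within $\eps$ of $u$ such that $g_{x''}u'$ lies over $y_i$ and is within $\eps$ of $g_{x''}u$. The point $u'$ lies over $f^L_{\om'}y_i$ and is within $2\eps$ of the centre of $B$. It is therefore determined by $B$ and $y_i$. Then $x''$ is determined by $\overline{g_{x''}u'}=y_i$, and the ball around $g_{x''}u'$ serves as the new ball. So each pair gives rise to at most $e^{Lh}$ new pairs.

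Multiplying these factors gives
$$
\sum_Ew_R\le C(\eps)\,e^{hn_C+(\eta+\eta_1)n}.
$$
Summing over all preimages, piece by piece, and using the conditions on $\om$ in the definitions of $C$ and $G$, we also get
$$
\sum_Ew_C^{\,t}w_R\le e^{(\pi(t\phi)+\eta)n_C+(\eta+\eta_1)n}.
$$
Since $w=w_R^{1-1/t}(w_C^{\,t}w_R)^{1/t}$, H\"older's inequality gives
$$
\sum_Ew\le C(\eps)\,e^{-\kappa_0n_C+(2\eta+\eta_1)n}.
$$
Choose $\eta$ so that $2\eta+2\eta_1<\kappa_0\theta/12$, and sum over the patterns. For large $n$, the points $x'$ for which some $\overline{g_{x'}u}$ has type $\nu$ have total weight at most $e^{-\kappa_0\theta n/4}$.

\smallskip
\emph{Step 4: compactness.} The inequalities \eqref{e.nbhd} define an open neighbourhood of $\nu$. Cover $\SN$ by finitely many of these, coming from $\nu_1,\dots,\nu_s$. The complement of their union is compact, and each measure in it has $\int a_n<0$ for some $n$. By compactness and subadditivity, there are $n_0$ and $c\in(0,1]$ such that $\int a_{n_0}<-3cn_0$ on this complement.

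By Lemma \ref{l.birk}, almost surely, for large $n$, every $y$ either has type $\nu_i$ for some $i$ or satisfies $S_na_{n_0}<-3cn_0n$. Subadditivity, averaged over the $n_0$ ways of cutting $[0,n)$, gives $a_n\le S_na_{n_0}/n_0+o(n)$ uniformly in $y$. So the second alternative implies $a_n<-cn$.

If $\Lambda_n(x')>e^{-cn}$, some $y=\overline{g_{x'}u}$ has $a_n>-cn$. This $y$ has type $\nu_i$ for some $i$, and Step 3 completes the proof.
\end{proof}

\heading{The Transfer Operator}

Now let $\phi$ be H\"older with exponent $\alpha$. For a positive $\psi\in C^\beta(M)$, write $\|\psi\|=\|\psi\|_\infty+|\psi|_\beta$ and $V(\psi)=\|\psi\|/\inf\psi$.

\begin{lemma}\label{l.drift}
There are $\beta\in(0,\alpha]$, $c_1>0$ and a measurable $K(\om)<\infty$ such that, for all $j\ge0$ and all positive $\psi\in C^\beta(M)$,
$$
V(\SL^j_{T^{-j}\om}\psi)\le K(\om)\big(1+e^{-c_1j}V(\psi)\big).
$$
\end{lemma}

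\begin{proof}
Write $\SL=\SL^n_{T^{-n}\om}$. The estimates below hold outside a set of $\om$ whose probability tends to $0$ as $n\to\infty$. They are uniform in $x$, $y$ and $\psi$. Let $C=1+2\|\phi\|_1+\int\log^+\|Df_\om^{-1}\|\,d\BP$ and let $\tau\in(0,1)$.

Given $x,y\in M$ at distance $d$, lift a minimizing geodesic from $x$ to $y$. This pairs each preimage $x'$ of $x$ with a preimage $y'$ of $y$. Put $\Delta=|\log w(x')-\log w(y')|$. Call $x'$ \emph{good} if, for every $j\in[\tau n,n]$, the point $j$ steps before $x$ on its orbit has $\Lambda_j\le e^{-cj}$.

By Proposition \ref{p.key} and Lemma \ref{l.growth}, the points that are not good have total weight at most
$$
\sum_{\tau n\le j\le n}e^{-\kappa j}\sup\SL^{n-j}_{T^{-n}\om}1\le e^{-\kappa\tau n/2}.
$$
We treat the last $\tau n$ steps by Birkhoff's theorem and use $\log^+|\phi_{T^{-j}\om}|_\alpha=o(j)$. This gives
\begin{align*}
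&\Delta\le C\tau n,\quad \Delta\le e^{C\tau n}d^\alpha,\quad d(x',y')\le e^{-cn}d &&\text{for good }x',\\
&\Delta\le e^{Cn}d^\alpha,\quad d(x',y')\le e^{Cn}d &&\text{for all }x'.
\end{align*}
In particular $\sup\SL1\le e^{C\tau n}\inf\SL1+e^{-\kappa\tau n/2}$. Since $\sup\SL1=e^{o(n)}$ and $\tau$ is arbitrary,
\begin{equation}\label{e.inf}
\inf\SL1=e^{o(n)}\quad\text{in probability.}
\end{equation}

Now fix $\tau=c\alpha/(2C)$, and then $\beta\le\alpha$ with $(C/\alpha+c)\beta\le\kappa\tau/2$. With these choices,
$$
\sum_{x'} w(x')\,d(x',y')^\beta\le e^{-c\beta n+o(n)}d^\beta .
$$
For each $x'$ we have
\begin{equation}\label{e.pair}
w(x')\psi(x')\le e^\Delta w(y')\psi(y')+|\psi|_\beta\,w(x')\,d(x',y')^\beta .
\end{equation}
Summing over the good $x'$ and bounding the others by their weight gives
$$
\sup\SL\psi\le e^{C\tau n}\inf\SL\psi+e^{-c\beta n+o(n)}\|\psi\| .
$$
Next multiply \eqref{e.pair} by $e^{-\Delta}$, use $1-e^{-\Delta}\le\Delta^{\beta/\alpha}$, and sum over all $x'$. This gives
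$$
|\SL\psi|_\beta\le e^{c\beta n/2}\sup\SL\psi+e^{-c\beta n+o(n)}\|\psi\| .
$$
We combine these two estimates and divide by $\inf\SL\psi\ge\inf\psi\,\inf\SL1$. By \eqref{e.inf}, with $c'=c\beta/3$ and constants $R_n$,
\begin{equation}\label{e.drift}
V(\SL\psi)\le e^{-c'n}V(\psi)+R_n
\end{equation}
for $\om$ in a set $A_n$ with $\BP(A_n)\to1$.

For a single step, \eqref{e.pair} gives $V(\SL_{T^{-1}\om}\psi)\le e^{b_1(\om)}V(\psi)$ for some integrable $b_1\ge0$. Fix $n$ so large that $b_2=(b_1+c')1_{\Om\setminus A_n}$ has integral less than $c'/2$. Go backwards from time $0$. Use \eqref{e.drift} for the next $n$ steps when the current base point is in $A_n$, and the single-step bound otherwise. After $i$ steps, the product of the multiplicative coefficients is at most
$$
\exp\Big(-c'i+\sum_{i'<i}b_2(T^{-i'}\om)\Big)\le K_1(\om)e^{-c'i/2}.
$$
The additive terms therefore have a bounded sum. An incomplete block at time $-j$ costs a factor $e^{o(j)}$. The lemma follows with $c_1=c'/3$.
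\end{proof}

\begin{proof}[End of the proof of Theorem A]
Choose $K_0\ge1$ such that $A=\{K\le K_0\}$ has positive measure, and $j_0$ with $4K_0e^{-c_1j_0}\le1$. The set $\SC=\{\psi>0:V(\psi)\le4K_0\}$ is a convex cone. If $j\ge j_0$ and $T^j\om\in A$, then $\SL^j_\om$ maps $\SC$ into $\{V\le2K_0\}$.

If $V(\psi_i)\le2K_0$ and $\inf\psi_i=1$ for $i=1,2$, then $\psi_1-\psi_2/(1+4K_0)\in\SC$. So the image has bounded diameter in the Hilbert metric of $\SC$. By Birkhoff's theorem \cite{Bi}, $\SL^j_\om$ contracts this metric by a fixed factor less than $1$. The metric dominates $\osc\log(\psi_1/\psi_2)$, a quantity that no positive operator increases. Visits to $A$ have positive frequency in both time directions. Hence there is $\vartheta<1$ such that
\begin{equation}\label{e.memory}
\osc\log(\SL\psi_1/\SL\psi_2)\le K'(\om)\vartheta^n\qquad(\psi_1,\psi_2\in\SC),
\end{equation}
both for $\SL=\SL^n_\om$ and for $\SL=\SL^n_{T^{-n}\om}$.

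For non-zero $\psi\in C^\beta(M)$, the function $\psi+2\|\psi\|$ lies in $\SC$. The ranges of the functions $\SL^n_\om\psi/\SL^n_\om1$ are nested. By \eqref{e.memory}, these functions converge uniformly to a constant $m_\om(\psi)$, with error at most $3K'(\om)\vartheta^n\|\psi\|$. This defines probabilities $m_\om$ with $\SL_\om^*m_{T\om}=e^{\lambda_\om}m_\om$, where $e^{\lambda_\om}=m_{T\om}(\SL_\om1)$. Since $e^{S_n\lambda}$ lies between $\inf\SL^n_\om1$ and $\sup\SL^n_\om1$, \eqref{e.inf} gives $\int\lambda\,d\BP=0$.

If $T^{-n}\om\in A$, then $\SL^j_{T^{-n-j}\om}1\in\SC$ for all $j\ge0$. By \eqref{e.memory}, the functions $\SL^n_{T^{-n}\om}1$, normalized to have $m_\om$-integral $1$, converge uniformly. Their limit $v_\om$ satisfies $V(v_\om)\le2K(\om)$ and $\SL_\om v_\om=e^{\lambda_\om}v_{T\om}$. So $\mu_\om=v_\om m_\om$ defines an invariant measure $\mu$, and (1) holds. Moreover,
\begin{equation}\label{e.conv}
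\Big\|\frac{\SL^n_\om(v_\om\psi)}{\SL^n_\om v_\om}-\int\psi\,d\mu_\om\Big\|_\infty\le K''(\om)\vartheta^n\|\psi\| .
\end{equation}
Integrating against $\varphi\,d\mu_{T^n\om}$ gives (2).

To prove uniqueness, let $\nu$ be an ergodic equilibrium state. The function $p=e^{\phi-\lambda}v/(v\circ F)$ sums to $1$ over the preimages of each point. The coboundary $\log v\circ F-\log v$ is bounded below by the integrable function $\phi-\lambda$, so it is integrable with mean zero. Since $\nu$ is expanding, Lemma \ref{l.pesin}(a) gives
$$
\int\log(p/p_\nu)\,d\nu=\Psi(\nu)=0,\qquad\text{while}\qquad\int p/p_\nu\,d\nu\le1 .
$$
Strict concavity of the logarithm forces $p_\nu=p$ almost everywhere. Therefore
$$
\int\psi\,d\nu_\om=\int\frac{\SL^n_\om(v_\om\psi)}{\SL^n_\om v_\om}\,d\nu_{T^n\om}
$$
for all $n$, and \eqref{e.conv} gives $\nu=\mu$.

It remains to prove (3). Take $\eps<r_0/4$ such that $\hat\mu(\varrho\ge\eps)>1-\delta$. Almost every $x_0$ lies in the support of $m_\om$. So there is $\delta'>0$ such that the set where $\varrho\ge\eps$ and $m_\om(B(x_0,\eps^2))\ge\delta'$ also has measure greater than $1-\delta$. Suppose that $\hat F^n\hat z$ lies in this set, and let $g$ be the inverse branch of $f^n_\om$ taking $x_n$ to $x_0$. By Lemma \ref{l.pesin}(b) and \eqref{e.lift},
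$$
g(B(x_n,\eps^2))\subset B_n(\om,x_0,\eps)\subset g(B(x_n,\eps)).
$$
For either ball $B$ we have $m_\om(gB)=\int_Be^{S_n(\phi-\lambda)\circ g}\,dm_{T^n\om}$. On $gB$, the sum $S_n\phi$ differs from its value at $x_0$ by at most $1$. Since $v_\om$ is bounded above and below, the ergodic theorem gives (3).
\end{proof}

\section{Proof of Theorem B}

Part (1) follows from compactness and Proposition \ref{p.exist}. The next lemma, with $O=M$, reduces the last assertion of (2) to the first.

\begin{lemma}\label{l.related}
Let $\mu,\nu$ be ergodic and expanding, and let $O\subset M$ be an open set such that $\Om\times O$ has positive measure for both. Suppose that for $(\mu+\nu)$-almost every $(\om,x)$, each neighbourhood $U$ of $x$ satisfies $f^n_\om(U)\supset O$ for all large $n$. Then $\mu$ and $\nu$ are homoclinically related.
\end{lemma}

\begin{proof}
For some $\delta_1$ and $n_1$, there is a set of positive $\hat\mu$-measure on which $\varrho\ge\delta_1$ and $f^n_\om(B(x_0,\delta_1))\supset O$ for all $n\ge n_1$. Almost every orbit visits this set at a time $-j\le-n_1$. Given $\delta>0$ and large $N$, Lemma \ref{l.pesin}(b) shows that the image of $B(x_{-N},\delta)$ at time $-j$ contains $B(x_{-j},\delta_1)$. So $O\subset W(\om,(x_j))$ almost everywhere.

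A $\hat\nu$-typical orbit $(y_j)$ meets $O$ at some time $-i$, and $f^i_{T^{-i}\om}$ is a local diffeomorphism at $y_{-i}$. Hence $y_0\in W(\om,(x_j))$ for almost every pair of orbits. The same holds with $\mu$ and $\nu$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Assume $\pi(\phi)=0$, and suppose that $\mu\ne\nu$ are homoclinically related expanding ergodic equilibrium states. Put $\mathbf m=\hat\mu\times_\Om\hat\nu$, and let $\sigma$ be the shift on pairs of orbits. Choose a bounded measurable $\psi$, uniformly Lipschitz in $x$, with $\int\psi\,d\mu-\int\psi\,d\nu=2$. Let $c$ work in Lemma \ref{l.pesin}(b) for both measures.

\smallskip
\emph{Step 1: times at which an exchange is possible.} By the homoclinic relation and Poincar\'e recurrence, there are $N$, $\delta,\delta_1>0$, $A\ge1$ and a set of positive $\mathbf m$-measure on which the following hold.
\begin{enumerate}
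\item[(Y1)] Both orbits have $\varrho\ge\delta_1$ at time $-N$. Also $f^N_{T^{-N}\om}(B(y_{-N},\delta_1))\supset B(x_0,\delta)$, and the same holds with $x$ and $y$ exchanged.
\item[(Y2)] $\sum_{-N\le j<0}\|\phi_{T^j\om}\|_\infty\le A$, and $r(x_j),r(y_j)\ge1/A$ for $-N\le j<0$.
\end{enumerate}
Let $C_\psi=4N\|\psi\|_\infty+4\Lip(\psi)/(1-e^{-c})$. Take $m>\max\{N,2C_\psi\}$ with $e^{-c(m-N)}\le\delta$. If $m$ is large, Birkhoff's theorem gives a subset $Y$ of positive measure on which we also have:
\begin{enumerate}
\item[(Y3)] For all $i\ge m$, the sums of $\psi(x_j)-\psi(y_j)$ over $0\le j<i$ and over $-i\le j<0$ are both at least $i$.
\end{enumerate}
Put $\theta=\mathbf m(Y)/2$. On a set $Z$ of positive measure, the frequency of visits to $Y$ under $\sigma^m$ exceeds $\theta$. Choose $K$ so large that
\begin{equation}\label{e.K}
(\theta K/C_1)^{\theta/2}>2e,\qquad\text{where }C_1=2e^{4A+2}(C_MA^l)^{2N}.
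\end{equation}
Put $\eta=1/(5Km)$. Finally choose $\eps\le1/(4C_M)$ such that $4\eps\Lip(\psi)\le1$ and $\int\zeta_\eps\,d(\mu+\nu)<\eta$.

\smallskip
\emph{Step 2: typical pairs.} Let $n=bKm$, with $b$ a large integer. A \emph{candidate} for a pair of orbits is a multiple of $m$ in $(0,n]$ at which the pair lies in $Y$. By Birkhoff's theorem, Lemma \ref{l.pesin}(a) and (E1), at least half of $Z$ consists of pairs that have at least $\theta bK$ candidates and satisfy
\begin{gather*}
\sum_{j<n}\big(\zeta_\eps(x_j)+\zeta_\eps(y_j)\big)\le\eta n,\qquad Z_n(\om,\phi,\eps)\le e^{\eta n},\\
p^n_\mu(x_0)\,p^n_\nu(y_0)\le e^{\eta n}w(x_0)w(y_0).
\end{gather*}
The last inequality uses $\Psi(\mu)=\Psi(\nu)=0$. Its left side is the conditional probability of $(x_0,y_0)$ given $(\om,x_n,y_n)$. So we can fix $(\om,x_n,y_n)$ and find a finite set of such pairs of orbits, with distinct $(x_0,y_0)$, whose products $w(x_0)w(y_0)$ add up to at least $\frac14\mathbf m(Z)e^{-\eta n}$.

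Divide $(0,n]$ into $b$ windows of length $Km$. For each pair, at least $q=\lceil\theta b/2\rceil$ windows contain $\theta K/2$ or more candidates. By the pigeonhole principle, there are $q$ fixed windows that serve for all pairs in a subset $E$ with
\begin{equation}\label{e.E}
\sum_Ew(x_0)w(y_0)\ge\tfrac14\mathbf m(Z)\,2^{-b}e^{-\eta n}.
\end{equation}

\smallskip
\emph{Step 3: exchanging the orbits.} Take a pair in $E$ and a set $S$ consisting of one candidate from each of the $q$ windows. There are at least $(\theta K/2)^q$ choices of $S$. We build two orbits $(u_j)$ and $(v_j)$, $0\le j\le n$, backwards from $u_n=x_n$ and $v_n=y_n$. They coincide with $(x_j)$ and $(y_j)$ until the largest time in $S$ is reached.

At a time $s\in S$, one of the two orbits is within $\delta$ of $x_s$ and the other is within $\delta$ of $y_s$. By (Y1), the first has a preimage at time $s-N$ in $B(y_{s-N},\delta_1)$, and the second has one in $B(x_{s-N},\delta_1)$. From there we continue along the inverse branches of Lemma \ref{l.pesin}(b). By the choice of $m$, the distances are again less than $\delta$ at the next time in $S$.

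Let $J=\bigcup_{s\in S}[s-N,s)$. At each time $j\notin J$, one of $u_j,v_j$ is within $r(x_j)/4$ of $x_j$, and the other is within $r(y_j)/4$ of $y_j$. Which is which depends only on $S$ and $j$. By (Y2) and Lemma \ref{l.pesin}(b),
\begin{equation}\label{e.cost}
w(u_0)w(v_0)\ge e^{-(4A+2)q}\,w(x_0)w(y_0).
\end{equation}

\smallskip
\emph{Step 4: recovering the data.} Choose centres, as in Section 5, in the finite set of all the points $u_0$ and $v_0$ so obtained. We claim that the ordered pair of centres of $(u_0,v_0)$ determines $S$.

Suppose that two constructions give the same centres, but use times $s<s'$ in the same window. Then $s'-s\ge m$. On $[s,s')$ they have undergone numbers of exchanges that differ by one. In each construction, consider the sum of $\psi(u_j)-\psi(v_j)$ over $s\le j<s'$. Up to sign and an error of at most $C_\psi$, it equals the sum of $\psi(x_j)-\psi(y_j)$ for the underlying pair. The two signs are opposite.

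Apply (Y3) forwards from $s$ to the first pair, and backwards from $s'$ to the second. The two sums then differ by at least $2(s'-s)-2C_\psi>s'-s$. On the other hand, having the same centres makes them differ by at most $4\eps\Lip(\psi)(s'-s)\le s'-s$. This proves the claim.

Once $S$ and the centres are known, Lemma \ref{l.count} applies to $(x_j)$ and to $(y_j)$, with $c_j$ taken on the orbit of the appropriate centre. So each pair of centres arises from at most $e^{2\eta n}(C_MA^l)^{2Nq}$ constructions.

\smallskip
\emph{Step 5: conclusion.} Sum $w(u_0)w(v_0)$ over all constructions. By \eqref{e.E}, \eqref{e.cost} and Step 4,
$$
\tfrac14\mathbf m(Z)\,2^{-b}e^{-\eta n}\Big(\frac{\theta K}2\Big)^qe^{-(4A+2)q}\le e^{2\eta n}(C_MA^l)^{2Nq}\,Z_n(\om,\phi,\eps)^2 .
$$
Since $Z_n\le e^{\eta n}$ and $5\eta n=b$, this gives $(\theta K/C_1)^q\le4(2e)^b/\mathbf m(Z)$. For large $b$, this contradicts \eqref{e.K}.
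\end{proof}

\section{Proof of Theorem C}

We shrink $\SV$ finitely many times, in a way that depends only on $f_0$ and $\kappa$. Condition (S) holds for every random map with values in $\SV$.

\heading{Fibred Coordinates}

Lift the maps to maps $\tilde f_\om$ of $\R\times I$ close to $(ks,Q(x))$. The uniform limit $\Pi_\om=\lim k^{-n}\mathrm{pr}_1\circ\tilde f^n_\om$ is continuous and uniformly close to $\mathrm{pr}_1$. It commutes with integer translations and satisfies $\Pi_{T\om}\circ\tilde f_\om=k\Pi_\om$.

Since $|Q'|<4\le k$ on $I$, the condition $|\Delta s|\ge|\Delta x|$ on a pair of points is preserved by $\tilde f_\om$, and for such pairs $|\Delta s|$ at least doubles. Two points with the same value of $\Pi_\om$ stay at bounded distance. So the level sets of $\Pi_\om$ are $1$-Lipschitz graphs over $I$, which we call \emph{leaves}. In the coordinates $(\Pi_\om,x)$, again written $(s,x)$, we have
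$$
f_\om(s,x)=(ks,q_{\om,s}(x)).
$$
Here $q_{\om,s}$ depends continuously on $s$, and $q_{\om,s}-Q$ is small in the uniform and Lipschitz norms.

The level sets of $\mathrm{pr}_1\circ\tilde f_\om$ are graphs that are $C^2$-close to vertical segments. Along each of them, $\mathrm{pr}_2\circ\tilde f_\om$ is strictly concave. So $\tilde f_\om$ and $q_{\om,s}$ are at most two-to-one, and $f_\om$ is at most $2k$-to-one.

\heading{Existence}

Since $\|Df_0\|=k$, (E5) gives $h_*\le\log k+\kappa$. If $\underline h(\phi)>\log k+\kappa$, ergodic measures that nearly attain the pressure are expanding, and Theorem B(1) gives an equilibrium state. Every ergodic equilibrium state is expanding and has entropy greater than $\log k+\kappa$.

By Misiurewicz's theorem on horseshoes \cite{Mi}, there are $n$ and $p$, with $\frac1n\log p>\htop(Q)-\kappa$, and $p$ disjoint closed intervals such that the $Q^n$-image of each contains all of them in its interior. The same inclusions hold for every composition of $n$ maps $q_{\om,s}$. A leaf has $k^{jn}$ preimage leaves under $jn$ iterates, and each carries $p^j$ separated points. Thus $\htop\ge\log k+\htop(Q)-\kappa$. With \eqref{e.low}, this proves the last assertion of the theorem.

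\heading{Uniqueness}

Every $Q$-orbit in $I$ enters the core, and both endpoints of the core are mapped into its interior within two steps. By compactness, there is an open interval $I'$, with closure inside the open core, which every $Q$-orbit visits within a bounded time. This persists for random orbits. So $O=S^1\times I'$ has positive measure for every invariant measure.

Choose $\delta<\min\{1,|I'|\}$ with $\log(5k)/\log(1/\delta)\le\kappa/2$. We may assume that $|\det Df_\om|\le5k$ everywhere, and that $|\det Df_\om|\le5k\delta$ on the strip $\{|x|\le2\delta\}$. An expanding measure has $\int\log|\det Df|>0$, so it gives this strip measure less than $\kappa/2$. We may also assume that each $q_{\om,s}$ is injective on every interval disjoint from $[-\delta,\delta]$.

By exactness of $Q$, there is $n_0$ such that $Q^n$ maps every subinterval of $I$ of length at least $\delta$ over the core, for all $n\ge n_0$. For small $\SV$, every composition of $n\in[n_0,2n_0]$ maps $q_{\om,s}$ sends such intervals over $I'$. Since $|I'|>\delta$, the same holds for all $n\ge n_0$.

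Let $\mu$ be an ergodic equilibrium state. For an interval $J\subset I$ with rational endpoints, let $Z_J$ be the set of $(\om,s,x)$ such that $x\in J$ and all the images of $J$ along the orbit of the leaf $s$ have length at most $\delta$. We show that $\mu(Z_J)=0$, by an argument in the spirit of Hofbauer \cite{Ho}.

Suppose not. Then there is $Z\subset Z_J$ of positive measure such that, for all large $n$, each point of $Z$ visits the strip at most $\kappa n/2$ times before time $n$ and satisfies $p^n_\mu\le k^{-n}e^{-\kappa n}$. The preimages of a point under $F^n$ lie on $k^n$ leaves. Consider one of these leaves that meets $Z$. Any image of $J$ that meets $[-\delta,\delta]$ lies in the strip, and this happens at most $\kappa n/2$ times. So the leaf carries at most $2^{\kappa n/2}$ of these preimages that belong to $Z$. Therefore $\mu(Z)\le2^{\kappa n/2}e^{-\kappa n}$, which tends to $0$. This is a contradiction.

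It follows that every neighbourhood $U$ of a typical point contains a rectangle $U_1\times J$, where $U_1$ is an arc, such that at some common time the image of $J$ has length greater than $\delta$ for all $s\in U_1$. Here we have used continuity in $s$. For large $n$, these images cover $I'$ and $k^nU_1=S^1$. Thus $f^n_\om(U)\supset O$ for all large $n$.

By Lemma \ref{l.related}, any two ergodic equilibrium states are homoclinically related. By Theorem B(2), they are equal. \qed

\section{Appendix}

We prove Proposition \ref{p.bounds}. The lower bound for $\htop$ is Lemma \ref{l.growth} with $\phi=0$. A non-expanding ergodic measure has $j<l$ positive exponents, whose sum is at most $\int\log\|\bigwedge^jDf_\om\|\,d\BP$. So (E5) gives the first upper bound for $h_*$.

Such a measure also has $\int a_1\,d\nu\ge0$. Hence $h_*\le\pi(\psi)$ for the potential $\psi=sa_1$. Put $L_n=\prod_{j<n}\max\{1,\|Df_{T^j\om}^{-1}\|\}$. Choose an $\eps/(2L_n)$-dense subset of $M$ with at most $C(L_n/\eps)^l$ points. Lifting geodesics shows that every orbit of length $n$ stays within $\eps/2$ of the orbit of an $f^n_\om$-preimage of this subset. Distinct points of an $(\om,n,\eps)$-separated set give distinct preimages.

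Let $\gamma_\eps(\om)$ be the largest difference between values of $\psi_\om$ at points within distance $\eps$. Then
$$
Z_n(\om,\psi,\eps)\le C(L_n/\eps)^l\,e^{S_n\gamma_\eps}\prod_{j<n}\sup\SL_{\psi,T^j\om}1 .
$$
By dominated convergence, $\int\gamma_\eps\,d\BP\to0$ as $\eps\to0$. Birkhoff's theorem and (E1) now give \eqref{e.bound}. \qed

\end{document}
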